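# The Kähler cone of a compact Kähler manifold by Perron's method

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Demailly and Păun that the Kähler cone of a compact Kähler manifold is a connected component of the set of $(1,1)$-classes with positive volume on every subvariety. It does not use the Calabi–Yau theorem, resolution of singularities, Demailly's regularization theorem, or the extension of Kähler metrics from singular subvarieties. We consider instead the upper envelope of a family of smooth Kähler potentials along a subvariety. A bounded envelope forces an inequality between intersection numbers, while an unbounded one reduces the problem to a smaller analytic set. Both facts come from the same maximum principle.

## 0. Introduction

The purpose of this note is to simplify the proof of the following theorem of Demailly and Păun [DP04].

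**0.1. Main Theorem.** *On a compact Kähler manifold $X$, denote by $\mathcal K\subset H^{1,1}(X,\mathbb R)$ the cone of Kähler classes, and by $\mathcal P$ the set of classes $\{\alpha\}$ such that $\int_Y\alpha^{\dim Y}>0$ whenever $Y\subset X$ is an irreducible analytic subset. Then $\mathcal K$ is a connected component of $\mathcal P$.*

This is the transcendental form of the Nakai–Moishezon criterion. The proofs known to us have two stages.

The first stage constructs a Kähler current in a nef class of positive volume, using Yau's theorem [Yau78]. In [DP04] this is done by concentrating mass on the diagonal of $X\times X$. Chiose [Chi16] found a much shorter argument, which combines Yau's theorem with Lamari's duality lemma [Lam99]. It was sharpened by Popovici [Pop16] and recently by Tosatti [Tos26].

The second stage applies the first to Hironaka desingularizations of the subvarieties of $X$. The resulting currents are regularized by [Dem92], and the potentials are then extended and glued across singular sets, as in [Pau98, DP04] or through the theorem of Collins–Tosatti [CT15]. See [Tos16] and [Vu26] for accounts of these two routes.

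Our argument uses none of these tools and takes place in $X$ itself. Fix Kähler forms $\omega,\beta$ and an analytic set $Z\subset X$. For $c>0$, let $U_c:Z\to[0,+\infty]$ be the supremum of all smooth functions $u\ge0$ near $Z$ such that
$$\beta+dd^cu>\min(u,c)\,\omega\quad\text{at every point of }Z.$$
The function $u=0$ qualifies, and wherever $u\ge c$ it is a Kähler potential for $\beta-c\omega$. So we want $U_c$ to be infinite. Let $Y$ be an irreducible component of $Z$, of dimension $p\ge1$.

**0.2. Theorem.** *If $U_c$ is bounded on $Y$, then $\int_Y\beta^p\le pc\int_Y\beta^{p-1}\wedge\omega$.*

**0.3. Theorem.** *If $U_{c'}$ is unbounded on $Y$ for some $c'>c$, then $U_c=+\infty$ on $Y$ outside a proper analytic subset.*

The Main Theorem follows by applying these two statements to a minimal analytic set near which a given class of $\overline{\mathcal K}\cap\mathcal P$ fails to be Kähler.

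Besides the basic theory of plurisubharmonic functions, currents and analytic sets ([Dem12], Chapters I–III), we quote three classical local results, each stated where it is needed. They are the monotone convergence theorem of Bedford–Taylor, Alexandrov's theorem on concave functions, and Siu's theorem on Lelong numbers. The last one also enters [DP04].

Several of our devices come from elsewhere. Perron's method and inf-convolution are standard for viscosity solutions [CIL92], and their relation to Monge–Ampère measures is developed in [EGZ11, GLZ19]. The work closest to section 2 is that of Gentili–Otiman [GO26] on locally conformally Kähler manifolds. They solve a smallest-eigenvalue equation by Perron's method and then contradict an integral inequality. The translation argument in Lemma 2.3 goes back to [BT76], and the numerical threshold in 0.2 is that of [Pop16].

In section 3, the comparison of suprema over small balls in overlapping charts is modelled on Błocki–Kołodziej [BK07]. G. Chen [Che21] combined their method with Siu's theorem in his work on the $J$-equation. We replace Euclidean balls by balls defined by vector fields, in the sense of [NSW85], and we use the logarithmic vector fields of [Sai80]. This is what makes desingularization unnecessary. Lemma 1.5 is a variant of the gluing in [Pau98]. To our knowledge, Theorems 0.2 and 0.3 and the resulting proof of 0.1 are new.

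## 1. Envelopes of Kähler potentials

We write $dd^c=\frac i\pi\partial\overline\partial$ and abbreviate plurisubharmonic to psh. A quasi-psh function is one that differs locally from a psh function by a smooth function.

In sections 1–3 we fix Kähler forms $\omega,\beta$ on the compact manifold $X$, an analytic set $Z\subset X$, and an irreducible component $Y$ of $Z$ of dimension $p\ge1$. The set $Y^\circ=Y\smallsetminus Z_{\rm sing}$ is a connected component of $Z_{\rm reg}$. Forms considered on $Y^\circ$ are understood to be restricted to it.

Choose a smooth convex function $\kappa$ on $\mathbb R$ with $\kappa(t)=\max(t,0)$ for $|t|\ge1$. For $\eta>0$, the regularized maximum
$$M_\eta(u,v)=v+\eta\,\kappa\big((u-v)/\eta\big)$$
lies between $\max(u,v)$ and $\max(u,v)+\eta$, and equals $\max(u,v)$ where $|u-v|\ge\eta$. For smooth $u,v$ and any real $(1,1)$-form $\alpha$, convexity gives
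$$\alpha+dd^cM_\eta(u,v)\ge a\,(\alpha+dd^cu)+(1-a)(\alpha+dd^cv),\tag{1.1}$$
with $a=\kappa'((u-v)/\eta)\in[0,1]$. The weight $a$ is $0$ where $u\le v-\eta$, and $1$ where $u\ge v+\eta$.

**1.2. Definition.** *For $c>0$, let $\mathcal F_c$ be the set of smooth functions $u\ge0$, each defined on some neighborhood of $Z$ in $X$, such that*
$$\beta+dd^cu>\min(u,c)\,\omega\tag{1.3}$$
*as hermitian forms on the whole tangent space $T_{X,x}$, for every $x\in Z$. We put $U_c=\sup_{u\in\mathcal F_c}u_{|Z}$.*

Since $0\in\mathcal F_c$, this is a lower semicontinuous function $Z\to[0,+\infty]$.

If two smooth functions $u,v$ satisfy (1.3) on a compact set, then so does $M_\eta(u,v)$ for small $\eta$. Indeed, both satisfy (1.3) there with a margin $2\eta\,\omega$, and a function with nonzero weight in (1.1) is at least $M_\eta(u,v)-2\eta$.

In particular, $\mathcal F_c$ is directed upwards. By Lindelöf's theorem, $U_c$ is therefore the pointwise limit on $Z$ of an increasing sequence of elements of $\mathcal F_c$. By compactness, if $h$ is upper semicontinuous and $h<U_c$ on a compact subset of $Z$, then $h<u$ on that subset for some $u\in\mathcal F_c$.

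**1.4. Lemma** (maximum principle). *Let $h$ be quasi-psh on an open subset of $Y^\circ$, with $\beta+dd^ch\ge c'\omega$ for some $c'>c$. Then $h-U_c$ has no finite local maximum.*

*Proof.* Suppose there is one at $x$. Adding a constant to $h$, we may assume that its value is $0$. Take coordinates $(z',z'')$ on $X$ centered at $x$ in which $Z=\{z''=0\}$, and a small ball $B\subset Z$ centered at $x$. Subtract a small multiple of $|z'|^2$ from $h$ and decrease $c'$ slightly. Then $h<U_c$ on $\partial B$, hence $h<u$ on $\partial B$ for some $u\in\mathcal F_c$.

Write $\beta-c'\omega=dd^c\rho$ near $\overline B$. The standard convolutions of the psh function $h+\rho$ decrease to it. Taking one of them, subtracting $\rho$ and adding a small positive constant, we get a smooth function $g(z')$ such that
$$\beta+dd^cg\ge c'\omega\ \text{ on }\overline B,\qquad g<u\ \text{ on }\partial B,\qquad g(0)>U_c(x).$$
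For large $C$, the function $G=g(z')+C|z''|^2$ satisfies $\beta+dd^cG>c\,\omega$ on $T_X$ along $\overline B$, so it satisfies (1.3) there. For small $\eta$, the function $M_\eta(u,G)$ satisfies (1.3) along $\overline B$ and equals $u$ near $\partial B$ in $X$. Extended by $u$ near $Z\smallsetminus B$, it is an element of $\mathcal F_c$ which exceeds $U_c$ at $x$. This is a contradiction. $\square$

We say that a closed real $(1,1)$-form $\alpha$ is *Kähler near* a compact set $K\subset X$ if $\alpha+dd^ch>0$ on a neighborhood of $K$ in $X$, for some smooth function $h$. Using a cut-off function, we can always take $h$ to be defined on all of $X$.

**1.5. Lemma.** *If $\alpha=\beta-c\omega$ is Kähler near a compact set containing $\{U_c<+\infty\}$, then $\alpha$ is Kähler near $Z$.*

*Proof.* Choose a smooth function $h\ge c+1$ on $X$ such that the open set $V=\{\alpha+dd^ch>0\}$ contains $\{U_c<+\infty\}$. There is $u\in\mathcal F_c$ with $u>h+1$ on the compact set $Z\smallsetminus V$. Apply (1.1) to $M_1(u,h)$ at a point of $Z$. If $a>0$, then $u>h-1\ge c$, so $\alpha+dd^cu>0$ by (1.3). If $a<1$, then $u<h+1$, so the point lies in $V$. Hence $\alpha+dd^cM_1(u,h)>0$ along $Z$, and thus near $Z$. $\square$

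We also need a standard auxiliary function ([Dem90], Lemma 5), whose construction we recall.

**1.6. Lemma.** *There is a smooth function $\psi\le0$ on $X\smallsetminus Z_{\rm sing}$ which tends to $-\infty$ along $Z_{\rm sing}$ and satisfies $dd^c\psi\ge-\omega$.*

*Proof.* Take finite open coverings $B_i'\Subset B_i$ of $X$, generators $(g_{i,k})_k$ of the ideal of $Z_{\rm sing}$ near $\overline B_i$, and cut-off functions $\theta_i$ with compact support in $B_i$ and equal to $1$ on $B_i'$. The functions $\psi_i=\log\sum_k|g_{i,k}|^2$ have bounded differences on overlaps. For large $C$, at every point near $\partial B_i$, the function $\psi_i+C\theta_i$ is therefore far below some $\psi_j+C\theta_j$. The regularized maximum ([Dem12], I.5.18) of the $\psi_i+C\theta_i$, over those $i$ for which $B_i$ contains the point, is then smooth off $Z_{\rm sing}$, with complex Hessian bounded below. Subtract a constant and multiply by a small positive number. $\square$

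## 2. Bounded envelopes and intersection numbers

If $U_c$ were smooth, Lemma 1.4 would say that the smallest eigenvalue of $\beta+dd^cU_c$ is at most $c$, and Theorem 0.2 would follow by integration. We justify this by a local approximation, using two classical facts.

**2.1. Theorem** (Bedford–Taylor [BT82]). *Let $\varphi_j,\varphi$ be locally bounded psh functions on an open subset of $\mathbb C^p$. If $\varphi_j$ decreases to $\varphi$, or increases to $\varphi$ almost everywhere, then $(dd^c\varphi_j)^k\to(dd^c\varphi)^k$ weakly for $1\le k\le p$.*

**2.2. Theorem** (Alexandrov, see [EG92], §6.4). *A concave function on $\mathbb R^m$ has a second order Taylor expansion at almost every point. The Hessian in this expansion is the density of the absolutely continuous part of the distributional Hessian.*

Assume in this section that $U_c$ is bounded on $Y$, and let $u_j\in\mathcal F_c$ increase to $U_c$. On $Y^\circ$, the upper semicontinuous regularization $U_c^*$ is a bounded quasi-psh function, equal to $U_c$ almost everywhere, and $R:=\beta+dd^cU_c^*\ge0$.

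**2.3. Lemma.** *We have $R^p\le pc\,R^{p-1}\wedge\omega$ on $Y^\circ$.*

*Proof.* Work in a chart of $Y^\circ$ containing the ball $\{|z|\le2\}$, with $\beta=dd^c\rho$. It suffices to prove the inequality on $\{|z|<1/2\}$. Take $L>\sup_j\sup_{|z|\le2}|\rho+u_j|$ and set
$$\varphi_j=\max\big(\rho+u_j,\;L(2|z|-3)\big),$$
extended by $L(2|z|-3)$ for $|z|\ge2$. These are Lipschitz psh functions on $\mathbb C^p$. They increase to a lower semicontinuous function $\varphi\ge-L$, which equals $\rho+U_c$ on the unit ball. For $N\ge1$, put
$$f_N(z)=\min_{y\in\mathbb C^p}\big(\varphi(y)+N|z-y|^2\big).$$
The function $f_N-N|z|^2$ is concave, so $f_N$ is continuous. Let $w_N\ge-L$ be the largest psh function on $\mathbb C^p$ lying below $f_N$. If $\ell_j$ is a Lipschitz constant for $\varphi_j$, then
$$\varphi_j-\ell_j^2/(4N)\le w_N\le f_N\le\varphi .$$
Hence $w_N$ increases to $\varphi$ as $N\to\infty$.

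For every $e\in\mathbb C^p$, the psh function $\frac12\big(w_N(z+e)+w_N(z-e)\big)-N|e|^2$ lies below $f_N$, and therefore below $w_N$. Thus $w_N-N|z|^2$ is midpoint concave. Being locally bounded, it is concave. So Theorem 2.2 applies to $w_N$, and $0\le dd^cw_N\le N\,dd^c|z|^2$. By convolution, Theorem 2.1 and dominated convergence, the powers of $dd^cw_N$ can be computed pointwise almost everywhere.

Fix $c'>c$. If $|x|<1/2$ and $y$ realizes the minimum defining $f_N(x)$, then $N|x-y|^2\le2L$. Take $N$ so large that this forces $|y|<1$ and $c'\omega(x)>c\,\omega(y)$ as hermitian forms on $\mathbb C^p$. We claim that $dd^cw_N(x)>c'\omega(x)$ is impossible at any such $x$ where $w_N$ has a second order expansion.

Otherwise there is a real quadratic polynomial $q$ with $dd^cq>c'\omega(x)$, $q(x)=w_N(x)$, and $q<w_N$ on a punctured neighborhood of $x$. If $w_N(x)<f_N(x)$, then replacing $w_N$ near $x$ by $\max(w_N,q+\eta)$, with $\eta>0$ small, gives a larger psh minorant of $f_N$. So $w_N(x)=f_N(x)$. For $z$ near $y$ we then have
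$$q(z+x-y)\le f_N(z+x-y)\le\rho(z)+U_c(z)+N|x-y|^2,$$
with equality at $z=y$. The function $h(z)=q(z+x-y)-\rho(z)$ contradicts Lemma 1.4 near $y$. This proves the claim.

The eigenvalues $0\le\lambda_1\le\dots\le\lambda_p$ of $dd^cw_N$ with respect to $\omega$ therefore satisfy $\lambda_1\le c'$ almost everywhere on $\{|z|<1/2\}$. On this ball,
$$(dd^cw_N)^p\le c'\lambda_2\cdots\lambda_p\,\omega^p\le pc'\,(dd^cw_N)^{p-1}\wedge\omega .$$
Let $N\to\infty$, using Theorem 2.1, and then let $c'\to c$. $\square$

*Proof of Theorem 0.2.* It remains to check that no mass is lost along $Z_{\rm sing}$. The functions $\chi_k=\kappa(1+\psi/k)$ are smooth and compactly supported on $Y^\circ$. They satisfy $0\le\chi_k\le1$ and $dd^c\chi_k\ge-\omega/k$, and they tend pointwise to $1$. Put
$$\beta_j=\beta+dd^cu_j,\qquad S_j=\sum_{m=0}^{p-1}\beta_j^m\wedge\beta^{p-1-m},\qquad I=\int_Y\beta^{p-1}\wedge\omega .$$
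The forms $S_j$ are closed and positive on $Y^\circ$. By Stokes' formula on $Y$, we have $\int_Y\beta_j^{p-1}\wedge\omega=I$ and $\int_YS_j\wedge\omega=pI$. Since $0\le u_j\le C:=\sup_YU_c$ on $Y$,
$$\int_Y\chi_k(\beta_j^p-\beta^p)=\int_Yu_j\,dd^c\chi_k\wedge S_j\ge-\frac{CpI}{k}.$$
Letting $j\to\infty$, we get from Theorem 2.1 and Lemma 2.3
$$\int_Y\chi_k\beta^p-\frac{CpI}{k}\le\int_{Y^\circ}\chi_kR^p\le pc\lim_{j\to\infty}\int_Y\chi_k\,\beta_j^{p-1}\wedge\omega\le pcI.$$
Now let $k\to\infty$. $\square$

## 3. Unbounded envelopes and Lelong numbers

We first show that an unbounded envelope $U_{c'}$ produces a Kähler current on $Y^\circ$. The maximum principle will then give a uniform lower bound for its Lelong numbers on $\{U_c<+\infty\}$.

**3.1. Lemma.** *Assume that $U_{c'}$ is unbounded on $Y$. Then there is a quasi-psh function $v\le0$ on $Y^\circ$, not identically $-\infty$, with $\beta+dd^cv\ge c'\omega$. Moreover, the direct image of $\beta+dd^cv$ under $Y^\circ\hookrightarrow X\smallsetminus Z_{\rm sing}$ extends to a closed positive current $T$ on $X$, supported in $Y$.*

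*Proof.* Take $u_j\in\mathcal F_{c'}$ with $\max_Yu_j\to+\infty$, and set $v_j=u_j-\max_Yu_j$. As $Y^\circ$ is connected, the compactness property of psh functions leaves two possibilities. Either $v_j\to-\infty$ locally uniformly on $Y^\circ$, or a subsequence converges in $L^1_{\rm loc}(Y^\circ)$ and almost everywhere to a quasi-psh function $v\le0$.

Suppose the first case occurs. Every point of $Y$ has a neighborhood $V\subset Y$ which is a finite branched covering $\pi:V\to\Delta$ of a polydisc in $\mathbb C^p$, and on which $\beta=dd^c\rho$ with $\rho$ smooth and bounded. Counting multiplicities, put
$$F_j(t)=\sum_{x\in\pi^{-1}(t)}e^{v_j(x)+\rho(x)}.$$
These functions are continuous, and psh off the branch locus, hence psh on $\Delta$. They are uniformly bounded and tend to $0$ almost everywhere. By the mean value inequality, they tend to $0$ locally uniformly. Thus $v_j\to-\infty$ uniformly on $Y$, contradicting $\max_Yv_j=0$.

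We are therefore in the second case. Along the subsequence, $u_j\to+\infty$ almost everywhere on $Y^\circ$, so (1.3) gives $\beta+dd^cv\ge c'\omega$ in the limit. The closed positive currents $(\beta+dd^cu_j)\wedge[Y]$ have constant mass $\int_Y\beta\wedge\omega^{p-1}$, and we take for $T$ a weak limit of a further subsequence. $\square$

Next we construct a substitute for small translations of $Y^\circ$ which behaves uniformly up to the singular set. For a family $\mathcal G$ of maps, we write $\mathcal Gx=\{\Phi(x)\,;\ \Phi\in\mathcal G\}$.

**3.2. Lemma.** *There exist finite open coverings $B_i'\Subset B_i$ of $X$, constants $A>1$ and $r_0>0$, and, for $0<r\le r_0$, families $\mathcal G_i(r)$ of injective holomorphic maps from a neighborhood of $\overline B_i$ to $X$, with the following properties.*

(i) *The maps $\Phi\in\mathcal G_i(r)$ send points of $Y^\circ$ into $Y^\circ$. As $r\to0$, they tend to the identity in $C^1(\overline B_i)$, uniformly in $\Phi$.*

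(ii) *If $x\in\overline B_i\cap\overline B_j$ and $Ar\le r_0$, then $\mathcal G_i(r)x\subset\mathcal G_j(Ar)x$.*

(iii) *Given $x\in Y^\circ\cap B_i$ and a chart of $Y^\circ$ at $x$, there is $b>0$ such that $\mathcal G_i(r)x$ contains the ball of center $x$ and radius $br$ for all small $r$.*

*Proof.* The holomorphic vector fields $\xi$ such that $\xi(\mathcal I_Z)\subset\mathcal I_Z$ form a coherent sheaf, namely the kernel of $\mathcal O(T_X)\to\mathcal Hom(\mathcal I_Z,\mathcal O_X/\mathcal I_Z)$. Choose finite coverings $B_i'\Subset B_i\Subset\Omega_i$ by coordinate balls such that this sheaf is generated on $\Omega_i$ by finitely many fields $\xi_{i,k}$. Let $\mathcal G_i(r)$ consist of the time one maps of the differential equations
$$\dot x(t)=\sum_ka_k(t)\,\xi_{i,k}(x(t)),\qquad a_k\in C^0([0,1],\mathbb C),\quad|a_k|\le r.$$
For small $r$, these maps are defined, holomorphic and injective on a fixed neighborhood of $\overline B_i$, and the trajectories have length $O(r)$. Cauchy's estimates give the $C^1$ convergence.

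Along a trajectory, local generators of $\mathcal I_Z$ satisfy a homogeneous linear differential system. So a trajectory either lies in $Z$ or avoids $Z$. The flow thus consists of local biholomorphisms preserving $Z$. It preserves $Z_{\rm reg}$ and, by continuity in $t$, its connected component $Y^\circ$. This proves (i).

Using a partition of unity, write $\xi_{i,k}=\sum_lh_{kl}\,\xi_{j,l}$ near $\overline B_i\cap\overline B_j$, with bounded smooth coefficients. For small $r$, a trajectory of the $i$-th system starting in $\overline B_i\cap\overline B_j$ is then a trajectory of the $j$-th system, with coefficients $\sum_ka_k(t)h_{kl}(x(t))$. These are bounded by $Ar$ for a fixed $A>1$, whence (ii).

At $x\in Y^\circ\cap B_i$, the vectors $\xi_{i,k}(x)$ span $T_{Y^\circ,x}$. Restricting to constant coefficients $a=(a_k)$, we obtain a holomorphic map $a\mapsto\Phi_a(x)\in Y^\circ$ which is a submersion at $a=0$. This gives (iii). $\square$

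**3.3. Theorem** (Siu [Siu74], see also [Dem12], III.7–8). *Let $T$ be a closed positive current, of any bidimension, on a complex manifold. Its Lelong numbers $\nu(T,x)$ do not depend on the choice of coordinates, and $\{x\,;\ \nu(T,x)\ge\gamma\}$ is an analytic set for every $\gamma>0$.*

For the current of Lemma 3.1 and $x\in Y^\circ$, we may use coordinates in which $Y$ is linear. Then $\nu(T,x)$ is the usual Lelong number of $v$ on $Y^\circ$:
$$\nu(T,x)=\lim_{s\to0}\frac{\sup_{|z-x|\le s}v(z)}{\log s}.\tag{3.4}$$

*Proof of Theorem 0.3.* Let $v$ and $T$ be as in Lemma 3.1. For the coverings of Lemma 3.2, choose smooth functions $\theta_i$ with compact support in $B_i$ and equal to $1$ on $B_i'$.

For $\Phi\in\mathcal G_i(r)$, we have $dd^c(v\circ\Phi)\ge\Phi^*(c'\omega-\beta)$ on $Y^\circ\cap B_i$. By 3.2 (i), the right side tends uniformly to $c'\omega-\beta$ as $r\to0$. We can therefore fix $\delta>0$ and decrease $r_0$ so that all the functions
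$$h=v\circ\Phi+\delta\psi+\delta\theta_i,\qquad\Phi\in\mathcal G_i(r),\quad r\le r_0,$$
satisfy $\beta+dd^ch\ge\frac12(c+c')\,\omega$ on $Y^\circ\cap B_i$. Define
$$m(r)=\sup\big(v(\Phi(x))+\delta\psi(x)-U_c(x)\big)\in[-\infty,0],$$
where the supremum runs over all $i$, all $x\in Y^\circ\cap B_i'$ and all $\Phi\in\mathcal G_i(r)$. We claim that
$$m(r)\le m(Ar)-\delta\qquad\text{whenever }Ar\le r_0.\tag{3.5}$$

Take $i,x,\Phi$ for which the expression in the supremum is finite, and let $h$ be as above. The function $h-U_c$ is upper semicontinuous on $Y^\circ\cap\overline B_i$. It tends to $-\infty$ along $Z_{\rm sing}$, because $\psi$ does while $v\le0\le U_c$. It therefore attains a finite maximum at some $y\in Y^\circ\cap\overline B_i$. By Lemma 1.4 we have $y\in\partial B_i$, so $\theta_i(y)=0$. Since $\theta_i(x)=1$,
$$v(\Phi(x))+\delta\psi(x)-U_c(x)+\delta\le v(\Phi(y))+\delta\psi(y)-U_c(y).$$
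The point $y$ lies in some $B_j'$, and $\Phi(y)\in\mathcal G_j(Ar)y$ by 3.2 (ii). Hence the right side is at most $m(Ar)$, which proves (3.5).

Iterating gives $m(r_0A^{-k})\le-k\delta$ for all $k\ge0$. Let $x\in Y^\circ$ satisfy $U_c(x)<+\infty$. By 3.2 (iii), for large $k$,
$$\sup_{|z-x|\le br_0A^{-k}}v(z)\le-k\delta+U_c(x)-\delta\psi(x).$$
By (3.4), $x$ belongs to $E=\{\nu(T,\cdot)\ge\delta/\log A\}$. This is an analytic subset of $Y$ by Theorem 3.3. It is proper, since it contains no point of $Y^\circ$ where $v$ is finite. Thus $U_c=+\infty$ on $Y$ outside the proper analytic subset $E\cup(Y\cap Z_{\rm sing})$. $\square$

## 4. The numerical criterion for Kähler classes

*Proof of the Main Theorem.* The cone $\mathcal K$ is nonempty, open, convex and contained in $\mathcal P$. So it suffices to show that it is closed in $\mathcal P$. This will also show that $\mathcal K$ is a connected component of the interior of $\mathcal P$.

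Suppose that $\{\alpha\}\in\overline{\mathcal K}\cap\mathcal P$ is not a Kähler class. Decreasing sequences of analytic subsets of the compact manifold $X$ are stationary, so there is a minimal analytic set $Z\subset X$ near which $\alpha$ is not Kähler. This set is nonempty. It has no isolated point, because $\alpha$ is Kähler near any point and potentials on disjoint neighborhoods can be chosen independently. Let $Y$ be an irreducible component of $Z$, of dimension $p\ge1$.

Fix a Kähler form $\omega$. Since $\int_Y\alpha^p>0$, we can choose $\varepsilon>0$ such that
$$\int_Y(\alpha+\varepsilon\omega)^p>2p\varepsilon\int_Y(\alpha+\varepsilon\omega)^{p-1}\wedge\omega.\tag{4.1}$$
The class $\{\alpha+\varepsilon\omega\}$ is Kähler, because $\{\alpha\}\in\overline{\mathcal K}$. Adding $dd^c$ of a smooth function to $\alpha$ does not change the sets near which $\alpha$ is Kähler. By the $\partial\overline\partial$-lemma, we may therefore assume that $\beta=\alpha+\varepsilon\omega$ is a Kähler form.

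Consider the envelopes attached to $\omega,\beta,Z$. By (4.1) and Theorem 0.2, $U_{2\varepsilon}$ is unbounded on $Y$. By Theorem 0.3, $U_\varepsilon=+\infty$ on $Y\smallsetminus Y'$ for some analytic set $Y'\subsetneq Y$. Let $Z'$ be the union of $Y'$ and the other irreducible components of $Z$. Then
$$\{U_\varepsilon<+\infty\}\subset Z'\subsetneq Z.$$
By minimality of $Z$, the form $\alpha=\beta-\varepsilon\omega$ is Kähler near $Z'$. By Lemma 1.5 it is Kähler near $Z$, a contradiction. $\square$

**4.2. Remark.** The first stage of the earlier proofs is obtained along the way. Take $Z=Y=X$, connected of dimension $n$. If $\int_X\beta^n>nc\int_X\beta^{n-1}\wedge\omega$, then Theorem 0.2 and Lemma 3.1, applied with a slightly larger constant, give a Kähler current in $\{\beta-c\omega\}$. This is the criterion of [Pop16] for Kähler classes. Taking $\beta\in\{\alpha+\varepsilon\omega\}$ and $c=\varepsilon$ small, we recover, without Yau's theorem, the result of [DP04] that a nef class with $\int_X\alpha^n>0$ contains a Kähler current.

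## References

**[BT76]** Bedford, E., Taylor, B.A. — *The Dirichlet problem for a complex Monge–Ampère equation*, Invent. Math. **37** (1976), 1–44.

**[BT82]** Bedford, E., Taylor, B.A. — *A new capacity for plurisubharmonic functions*, Acta Math. **149** (1982), 1–40.

**[BK07]** Błocki, Z., Kołodziej, S. — *On regularization of plurisubharmonic functions on manifolds*, Proc. Amer. Math. Soc. **135** (2007), 2089–2093.

**[Che21]** Chen, G. — *The J-equation and the supercritical deformed Hermitian–Yang–Mills equation*, Invent. Math. **225** (2021), 529–602.

**[Chi16]** Chiose, I. — *The Kähler rank of compact complex manifolds*, J. Geom. Anal. **26** (2016), 603–615.

**[CT15]** Collins, T.C., Tosatti, V. — *Kähler currents and null loci*, Invent. Math. **202** (2015), 1167–1198.

**[CIL92]** Crandall, M.G., Ishii, H., Lions, P.-L. — *User's guide to viscosity solutions of second order partial differential equations*, Bull. Amer. Math. Soc. **27** (1992), 1–67.

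**[Dem90]** Demailly, J.-P. — *Cohomology of $q$-convex spaces in top degrees*, Math. Z. **204** (1990), 283–295.

**[Dem92]** Demailly, J.-P. — *Regularization of closed positive currents and intersection theory*, J. Algebraic Geom. **1** (1992), 361–409.

**[Dem12]** Demailly, J.-P. — *Complex analytic and differential geometry*, online book, version of June 21, 2012.

**[DP04]** Demailly, J.-P., Păun, M. — *Numerical characterization of the Kähler cone of a compact Kähler manifold*, Ann. of Math. **159** (2004), 1247–1274; arXiv:math/0105176.

**[EG92]** Evans, L.C., Gariepy, R.F. — *Measure theory and fine properties of functions*, CRC Press, 1992.

**[EGZ11]** Eyssidieux, P., Guedj, V., Zeriahi, A. — *Viscosity solutions to degenerate complex Monge–Ampère equations*, Comm. Pure Appl. Math. **64** (2011), 1059–1094.

**[GO26]** Gentili, G., Otiman, A. — *On the existence of special Hermitian metrics on lcK manifolds*, arXiv:2612.03955.

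**[GLZ19]** Guedj, V., Lu, C.H., Zeriahi, A. — *Plurisubharmonic envelopes and supersolutions*, J. Differential Geom. **113** (2019), 273–313.

**[Lam99]** Lamari, A. — *Courants kählériens et surfaces compactes*, Ann. Inst. Fourier **49** (1999), 263–285.

**[NSW85]** Nagel, A., Stein, E.M., Wainger, S. — *Balls and metrics defined by vector fields I: Basic properties*, Acta Math. **155** (1985), 103–147.

**[Pau98]** Păun, M. — *Sur l'effectivité numérique des images inverses de fibrés en droites*, Math. Ann. **310** (1998), 411–421.

**[Pop16]** Popovici, D. — *Sufficient bigness criterion for differences of two nef classes*, Math. Ann. **364** (2016), 649–655.

**[Sai80]** Saito, K. — *Theory of logarithmic differential forms and logarithmic vector fields*, J. Fac. Sci. Univ. Tokyo Sect. IA Math. **27** (1980), 265–291.

**[Siu74]** Siu, Y.-T. — *Analyticity of sets associated to Lelong numbers and the extension of closed positive currents*, Invent. Math. **27** (1974), 53–156.

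**[Tos16]** Tosatti, V. — *Nakamaye's theorem on complex manifolds*, arXiv:1603.00319.

**[Tos26]** Tosatti, V. — *Transcendental Morse inequality on Kähler manifolds*, arXiv:2608.30153.

**[Vu26]** Vu, D.-V. — *Big and nef cohomology classes on compact Kähler spaces*, arXiv:2609.07489.

**[Yau78]** Yau, S.-T. — *On the Ricci curvature of a compact Kähler manifold and the complex Monge–Ampère equation, I*, Comm. Pure Appl. Math. **31** (1978), 339–411.
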